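\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\LINEAR}{\mathsf{LINEAR}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\sym}{\mathsf{sym}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\calE}{\mathcal{E}}
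\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\title{Minimum $s$--$t$ Cut and Directed Reachability Need\\ $\Omega(n\log n)$ CUT Queries in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finding a minimum $s$--$t$ cut of an unknown {\em weighted} undirected graph on $n$ vertices takes $\Omega(n\log n)$ $\CUT$ queries. The bound holds for bounded-error randomized algorithms, for arbitrary linear measurements of the edge weights, and for real weights that lie within a polynomial factor of one another. To our knowledge, no superlinear lower bound was known for this problem, even for deterministic algorithms.
We prove the same bound for deciding reachability, or strong connectivity, in a weighted directed graph. Undirected connectivity takes only $O(n)$ queries [Liao and Chakrabarty, 2023], so edge directions provably make the problem harder.
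\end{abstract}

\section{Introduction}

In the {\em cut-query} model we are given the $n$ vertices of a graph, while its edges and their non-negative real weights are hidden. A $\CUT$ query names a set $S$ of vertices. In an undirected graph it returns the total weight of the edges with exactly one endpoint in $S$, and in a directed graph it returns the total weight of the edges leaving $S$. Cut functions are the basic examples of submodular functions, and the model has been studied largely as a test case for submodular function minimization (SFM); see~\cite{Harvey08,RSW18,GPRW20,LLSZ21}. A recurring question is whether some cut problem needs a {\em superlinear} number of queries.

So far, the natural candidates have turned out to be easy. Apers et al.~\cite{Apers} compute the edge connectivity of a simple graph with $O(n)$ randomized queries. Liao and Chakrabarty~\cite{LC23} find a spanning forest of a weighted undirected graph with $O(n)$ queries in expectation, and they later matched this bound for the components of a hypergraph~\cite{CL26}. In each case a logarithmic factor disappears because one answer is made to serve many searches at once.

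In this paper we consider the minimum $s$--$t$ cut problem, which is SFM restricted to graph cuts. The known lower bounds for it are at most linear, and the usual methods cannot do better. Graur et al.~\cite{GPRW20} showed that their cut dimension technique stops at $n+1$ for this problem, even in weighted directed graphs. Lee~\cite{Lee26} recently showed that $O(n)$ queries always suffice to {\em certify} a maximum flow value. It has remained open whether $O(n)$ queries also suffice to {\em find} it. Our main result answers this in the negative.

\begin{theorem}\label{thm:1}
Any randomized algorithm that finds a minimum $s$--$t$ cut of an $n$-vertex weighted undirected graph, or only its value, with probability at least $2/3$ makes $\Omega(n\log n)$ $\CUT$ queries. This remains true for $\LINEAR$ queries,\footnote{A $\LINEAR$ query returns any chosen real linear combination of the $\binom n2$ edge weights.} and when every nonzero weight lies in $[n^{-7},20n]$.
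\end{theorem}

Our second result shows that the linear bound of~\cite{LC23} has no directed analogue.

\begin{theorem}\label{thm:2}
Any randomized algorithm that decides, with probability at least $2/3$, whether $t$ is reachable from $s$ in an $n$-vertex weighted directed graph makes $\Omega(n\log n)$ $\CUT$ queries. The same holds for deciding strong connectivity. Both statements remain true when every nonzero weight lies in $[n^{-7},20n]$.
\end{theorem}

\noindent
In particular, no multiplicative approximation to a directed $s$--$t$ or global minimum cut can be computed with $o(n\log n)$ queries.

\paragraph{Perspective.}
Chakrabarty, Graur, Jiang and Sidford~\cite{CGJS22} proved an $\Omega(n\log n)$ bound for deterministic SFM, using a recursively built family of general submodular functions. Theorem~\ref{thm:1} shows that this much hardness is already present in the cut function of a graph, and that randomization does not remove it. The weights in our graphs are real numbers, as the model allows. We make no claim about unweighted graphs, about small integer weights, or about the {\em global} minimum cut of an undirected graph.

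\subsection{Technical Contribution}\label{sec:tech}

Both theorems come from one family of graphs. About $\sqrt n$ {\em anchor} vertices sit on a line. Every other vertex $u$, which we call a {\em row}, has a secret position $c_u$ on the line and is joined to every anchor by an edge that points leftwards. Cut queries reveal only the undirected weights and the net outflow of each vertex. The net outflow of $u$ determines $c_u$ as a weighted quantile of its edges, so binary search finds $c_u$ with $O(\log n)$ queries. We show that these searches cannot be sped up by batching, and that deciding reachability requires completing most of them.

\paragraph{The ladder.}
Our construction resembles the idea behind the algorithm of Liao and Chakrabarty~\cite{LC23}. They would like to sample the neighbors of a vertex at a rate inverse to its degree, but they do not know the degree. So they go through a geometric ladder of rates and remove the vertex at its first success. One rung fits the unknown degree, the earlier rungs add up to a geometric series, and removal keeps the later rungs sparse.

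We use a similar ladder on the adversary's side. To mask a query, the adversary needs noise on a set of edges whose density suits that query, and it does not know the query. So it gives each row noise at {\em all} geometric densities. For constants $K$ and $\rho$, rung $j$ of a row consists of about a $K^{-j}$ fraction of the anchors, those nearest to $c_u$ apart from the later rungs, with random weights of order $\rho^j$. Everything beyond rung $j$ adds up to a geometric series, and rung $j$ would mask it if the row were placed elsewhere (Lemma~\ref{lem:env}). A query can therefore see past a rung only by guessing the next base-$K$ digit of $c_u$.

\paragraph{\em The batching issue.}
For one row this suggests $\Omega(\log n)$ queries. The difficulty is that a query can involve all rows, and later answers can be used to cancel the noise in earlier ones. Batching does save a logarithmic factor in~\cite{GK00,Apers,LC23}. Our analysis handles it by removal. We watch the algorithm and {\em open} a rung, revealing one digit, as soon as the queries become sensitive to it. Whatever is still closed is then too light to affect the answers much (Lemma~\ref{lem:ratio}). Each opened rung, unless its digit was guessed, uses up a constant amount of the dimension of the query space. We count these rungs by comparing each row with a random sample of the others (Lemma~\ref{lem:charge}).

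\paragraph{From positions to a single bit.}
We join consecutive anchors by very light rightward edges, and we ask whether one of them is missing. A missing edge changes only the net outflows of two anchors, and these are swamped by the edges from the rows. To notice the change, the algorithm must cancel those edges. This requires their directions, and hence the positions (Lemmas~\ref{lem:exposed} and~\ref{lem:list}). The outflows of the anchors also leak information about the positions, but there are too few anchors for the leak to matter.

\subsection{Related Works}

Rubinstein, Schramm and Weinberg~\cite{RSW18} gave $\widetilde O(n)$ queries for global minimum cut and $\widetilde O(n^{5/3})$ for minimum $s$--$t$ cut in simple graphs. The first bound was extended to weighted graphs in~\cite{MN20}. The second was derandomized in~\cite{ASW25} and improved to $\widetilde O(n^{8/5})$ in~\cite{JNV26}. For directed graphs, Bals, Tinca and Nazari~\cite{BTN26} solve reachability, strongly connected components and minimum $s$--$t$ cut with $O(n^{9/5}\log n)$ queries; see also~\cite{FMS26}.

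As for lower bounds, communication complexity gives $\Omega(n)$ for deterministic connectivity algorithms~\cite{HMT88,Harvey08}, and Auza and Lee~\cite{AL21} prove $\Omega(n)$ for zero-error algorithms with $\LINEAR$ queries. For deterministic weighted global minimum cut, the bound $3n/2-2$ of~\cite{GPRW20} was raised to $2n-2$ in~\cite{LLSZ21}. Fox and Woodruff~\cite{FW26} obtain superlinear bounds for global minimum cut in a weaker model, where an algorithm may only {\em compare} two cuts.

Several of our tools are borrowed. Hiding one layer of an instance behind another at a larger scale is also the mechanism of~\cite{CGJS22}. Gaussian noise is used to limit the information in an adaptive measurement in~\cite{ACD13,PW13}. The exchange argument in Lemma~\ref{lem:charge} is the leverage-score form, due to Cohen et al.~\cite{CLMMPS15}, of the sampling lemma familiar from~\cite{KKT95}. Lemma~\ref{lem:list} uses a basis of maximum volume, as in~\cite{AK04}. The passage from directed to undirected cuts is classical (cf.~\cite{PR75}).

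\section{Preliminaries and Subroutines}

We count queries in the worst case. Bounds on the expected number follow by truncating the algorithm. Algorithms are assumed measurable, and $n$ is always sufficiently large.

We begin with what a directed cut query can see. For a weighted directed graph $D$, let $\sym(u,v)$ be the total weight of the edges between $u$ and $v$ in both directions. Let $\net(v)$ be the weight leaving $v$ minus the weight entering $v$. Given vertices $s$ and $t$, let $G(D)$ be the undirected graph obtained from the weights $\sym$ by adding
\begin{itemize}
\item weight $10n-\net(v)/2$ to $sv$ and weight $10n+\net(v)/2$ to $vt$, for each $v\notin\{s,t\}$, and
\item weight $10n+(\net(s)-\net(t))/2$ to $st$.
\end{itemize}
The added weights lie in $[5n,15n]$ whenever $|\net(v)|\le 5n$ for all $v$.

\begin{proposition}\label{prop:cut}
For every $S$ we have $2\,\CUT_D(S)=\sum_{u\in S,v\notin S}\sym(u,v)+\sum_{v\in S}\net(v)$. If $s\in S$ and $t\notin S$, then $\CUT_{G(D)}(S)=10n(n-1)+2\,\CUT_D(S)$.
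\end{proposition}
\begin{proof}
The first sum is the weight leaving $S$ plus the weight entering $S$, and the second sum is their difference. The added edges that cross $S$ have total weight
\[
10n(n-1)+\tfrac12\sum_{v\in S}\net(v)-\tfrac12\sum_{v\notin S}\net(v).
\]
This equals $10n(n-1)+\sum_{v\in S}\net(v)$, because $\net$ sums to zero.
\end{proof}

Next we need to measure how sensitive a set of queries is to one source of noise in the presence of another. By a {\em form} we mean a positive semidefinite quadratic form on the space of queries. We write $X\le Y$ if $X(\varphi)\le Y(\varphi)$ for every query $\varphi$.

\begin{definition}
Let $U$ be a subspace of queries, let $Y$ be a form, and let $X=\sum_i\ell_i^2$ with each $\ell_i$ linear. The {\em leverage} of $X$ against $Y$ on $U$ is
\[
\tau_U(X\mid Y)=\sum_i\ \sup_{\varphi\in U}\frac{\ell_i(\varphi)^2}{Y(\varphi)},\qquad\text{where } 0/0=0.
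\]
\end{definition}

\noindent
If $X$ vanishes at every zero of $Y$ in $U$, the leverage equals $\tr(XY^{+})$, where the forms are written as matrices in a basis of $U$ and $Y^+$ is the pseudoinverse. Otherwise it is infinite. In particular, it does not depend on the choice of the $\ell_i$.

\begin{proposition}\label{prop:lev}
The leverage $\tau_U(X\mid Y)$ is additive and nondecreasing in $X$, nondecreasing in $U$, and nonincreasing in $Y$. Moreover, $\tau_U(Y\mid Y)\le\dim U$. If $\tau_U(X\mid Y+X)<1/2$, then $X\le Y$ on $U$ and $\tau_U(X\mid Y)\le1$.
\end{proposition}
\begin{proof}
All but the last claim follow from the two formulas above. For the last, the definition gives $X\le\frac12(Y+X)$ on $U$. Hence $X\le Y$ and $Y+X\le 2Y$ on $U$, and so $\tau_U(X\mid Y)\le 2\tau_U(X\mid Y+X)$.
\end{proof}

We use a standard property of adaptive linear queries to a random vector. Each query is determined by the earlier answers, so the conditional law of its answer is the same as if the queries so far had been fixed in advance. One consequence is that a small shift of a Gaussian vector goes unnoticed.

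\begin{lemma}\label{lem:shift}
Fix vectors $z_0$ and $e$, a matrix $A$ and a number $\kappa>0$, and let $h$ be a standard Gaussian vector. Call a run of a deterministic linear-query algorithm {\em sensitive} if the span of its queries contains some $\varphi$ with $|\langle\varphi,e\rangle|>\kappa\|A^{\top}\varphi\|_2$. Then
\[
\Pr[\text{the run on } z_0+Ah \text{ is sensitive}]\ \ge\ \Pr[\text{it accepts } z_0+Ah]-\Pr[\text{it accepts } z_0+e+Ah]-\kappa/2 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Finally, we use the standard bound on the number of faces of a hyperplane arrangement: $r$ linear functions on $\R^N$ realize at most $\sum_{i\le N}2^i\binom ri\le(2r+1)^N$ sign patterns in $\{-,0,+\}^r$.

\section{Hiding Positions on a Ladder}\label{sec:ladder}

This section contains the main argument, and it does not yet involve cuts. We define a random matrix $w$ that hides a vector $c$ of positions, and we show that $o(n\log n)$ linear queries cannot narrow $c$ down to a short list.

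\subsection{The Ladder}

We use the following parameters. We have not tried to optimize $K$.
\[
K=2^{400},\qquad L=\lfloor\log_K\sqrt n\rfloor,\qquad N=K^L,\qquad m=n-2N,\qquad M=m(L+1),
\]
\[
\delta=\frac1{4K},\qquad \rho=\frac\delta2,\qquad \zeta=\frac1n .
\]
Note that $N\le\sqrt n$, that $M=\Theta(n\log n)$, and that $\rho^L\ge N^{-2}\ge1/n$.

Take a complete $K$-ary tree of depth $L$, with leaves $1,\dots,N$ from left to right, and let $d(x)$ be the depth of a node $x$. There are $2N$ {\em anchors}, and leaf $k$ owns the anchors $2k-1$ and $2k$. We write $\leaf(p)$ for the owner of anchor $p$, and $P(x)$ for the set of anchors owned by the leaves in the subtree of $x$.

There are $m$ {\em rows}. Each row $u$ gets an independent uniform {\em position} $c_u\in[N]$. Let $v_0,\dots,v_L=c_u$ be its path from the root. We refer to the $L$ choices of a child along this path as the {\em digits} of $c_u$. The anchors are split into the $L+1$ {\em rungs} of row $u$:
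\[
R_j=P(v_j)\setminus P(v_{j+1})\quad(0\le j<L),\qquad\qquad R_L=P(v_L).
\]
There are $M$ rungs in all. A tree node {\em belongs to} rung $j$ if $v_j$ is its deepest ancestor on the path, where a node counts as its own ancestor.

For each row $u$, take independent standard Gaussians $g_{u,x}$, one per node, and $h_{u,p}$, one per anchor. For $p\in R_j$ define
\begin{equation}\label{eq:w}
w(u,p)=\rho^{j}\Big(\sum_{x}\delta^{\,d(x)-j}g_{u,x}+\zeta h_{u,p}\Big),
\end{equation}
where $x$ runs over the tree path from $v_j$ to $\leaf(p)$, including both ends. Different rungs use disjoint sets of Gaussians. We also put
\[
\sigma(k,c)=\begin{cases}+1& k<c,\\ -1& k\ge c,\end{cases}\qquad\quad \sigma_{u,p}=\sigma(\leaf(p),c_u),\qquad\quad \theta_u=\sum_p\sigma_{u,p}\,w(u,p).
\]

We need positive weights, so we condition on an event. Call rung $j$ of row $u$ {\em tame} if $g_{u,v_j}\in[1,2]$ and $|g_{u,x}|\le K^{d(x)-j}$ for every other node $x$ belonging to the rung. This has probability at least
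\[
0.135\Big(1-\sum_{i\ge1}2K^ie^{-K^{2i}/2}\Big)\ge\frac18 .
\]
In the {\em ladder distribution}, we draw $c$ uniformly, then draw $g$ conditioned on all rungs being tame, and draw $h$ without conditioning. The sum over $x$ in~\eqref{eq:w} then lies in $[2/3,7/3]$. With probability $1-o(1)$ all $|h_{u,p}|\le n/3$, in which case
\begin{equation}\label{eq:range}
1/(3n)\le w(u,p)\le 3\qquad\text{for all } u,p.
\end{equation}

\subsection{The Main Idea: Opening a Rung When the Queries Reach It}

We allow the algorithm some advice, which will later consist of the net outflows of the anchors. Call a random vector $B\in\R^{2N-1}$ {\em admissible} if it lies in $[-n^2,n^2]^{2N-1}$ with probability $1-o(1)$, and its conditional law given $(c,g,h)$ has a density bounded by $n^{14N}$.

\begin{theorem}\label{thm:ladder}
There is a constant $c_0\in(0,1)$ with the following property. Let $(c,w,\theta)$ come from the ladder distribution, and let $B$ be admissible. Suppose that a deterministic algorithm reads $B$, makes $q\le c_0M$ linear queries to $(w,\theta)$, and outputs a list of at most $4^M$ vectors in $[N]^m$. Then the probability that some vector in the list agrees with $c$ in at least $m/2$ rows is at most $1/5$.
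\end{theorem}

A query is a pair $\varphi=(a,\alpha)$, and its answer is
\[
\sum_{u,p}a_{u,p}\,w(u,p)+\sum_u\alpha_u\theta_u=\sum_{u,p}(a_{u,p}+\alpha_u\sigma_{u,p})\,w(u,p).
\]
Let $F_{u,j}(\varphi)$ be the variance of the part of this sum that comes from rung $j$ of row $u$, when $c$ is fixed and $g,h$ are {\em unconditioned} Gaussians. Put $F_u=\sum_jF_{u,j}$ and $F=\sum_uF_u$, so that $F(\varphi)$ is the variance of the whole answer. For $j<L$, the form $F_{u,j}$ depends on $c_u$ only through the node $b=v_{j+1}$, and we also denote it by $F_u^{\,b}$.

The next lemma holds all that we need from the weights~\eqref{eq:w}. It provides an {\em envelope} that covers everything below a node, and that is itself covered by the top rungs of any three continuations of the path.

\begin{lemma}\label{lem:env}
There are a constant $C\ge1$, depending only on $K$, and forms $E_{u,v}$ for all rows $u$ and nodes $v$, not depending on $c$, such that the following hold.
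\begin{enumerate}
\item[(a)] If $b$ is a child of $v$, then $F_u^{\,b}+E_{u,b}\le E_{u,v}$. Also, $F_{u,L}\le E_{u,c_u}$.
\item[(b)] If $b,b',b''$ are distinct children of $v$, then $E_{u,v}\le C\,(F_u^{\,b}+F_u^{\,b'}+F_u^{\,b''})$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is a direct calculation; see Appendix~\ref{app}.
\end{proof}

\noindent
Applying (a) repeatedly along the path of $u$ gives
\begin{equation}\label{eq:tail}
\sum_{j'\ge j}F_{u,j'}\le E_{u,v_j}.
\end{equation}

We now describe a bookkeeping procedure, Algorithm~\ref{alg:open}, that runs alongside the query algorithm. It is used only in the analysis, and the query algorithm never sees it. It first puts each row into a set $Z$ of {\em masks} independently with probability $1/2$. The remaining rows are {\em targets}. It reads the positions of all masks, so it knows $\Gamma=\sum_{u\in Z}F_u$. For each target $u$ it keeps the number $j_u$ of opened rungs, together with the forms
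\[
Y_u=\Gamma+\sum_{j<j_u}F_{u,j},\qquad\qquad E_u=\begin{cases}E_{u,v_{j_u}}& j_u\le L,\\ 0& j_u=L+1.\end{cases}
\]
Both forms are determined by the digits that it has read so far.

\begin{algorithm}[ht]
\caption{$\mathsf{OpenRungs}$}\label{alg:open}
\begin{algorithmic}[1]
\Require The masks $Z$ with their positions, and the queries $\varphi_1,\dots,\varphi_q$, arriving one at a time.
\Ensure A set of charged rungs.
\State $j_u\gets0$ for every target $u$.
\For{$t=1,\dots,q$}
  \State Receive $\varphi_t$ and let $U_t$ be the span of $\varphi_1,\dots,\varphi_t$. \Comment{$\varphi_t$ is not yet answered.}
  \For{each target $u$, in a fixed order}
    \While{$\tau_{U_t}(E_u\mid Y_u+E_u)\ge1/2$}
      \If{$j_u<L$}
        \State Call a child $b$ of $v_{j_u}$ {\em costly} if $\tau_{U_t}(F_u^{\,b}\mid Y_u+E_u)\ge 1/(6C)$.
        \State Read the next digit of $c_u$. If $v_{j_u+1}$ is costly, {\em charge} rung $j_u$ of row $u$.\label{line:read}
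      \EndIf
      \State $j_u\gets j_u+1$, and update $Y_u$ and $E_u$. \Comment{The rung is now open.}
    \EndWhile
  \EndFor
  \State The query algorithm receives the answer $y_t$.\label{line:answer}
\EndFor
\end{algorithmic}
\end{algorithm}

Two facts are immediate. First, by Lemma~\ref{lem:env}(b), among any three children at least one is costly. So {\em at most two children are not costly} whenever Line~\ref{line:read} is reached. Second, by Proposition~\ref{prop:lev}, every target $u$ satisfies the following at Line~\ref{line:answer}:
\begin{equation}\label{eq:light}
E_u\le Y_u\ \text{ on } U_t,\qquad\qquad \tau_{U_t}(E_u\mid Y_u)\le1 .
\end{equation}

We first show that few rungs are charged.

\begin{lemma}\label{lem:charge}
Fix $c$ and the queries $\varphi_1,\dots,\varphi_q$. Over the choice of $Z$, the expected number of charged rungs is at most $6Cq$.
\end{lemma}
\begin{proof}
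Let $U=U_q$. For every row $u$, define
\[
\lambda_u=\tau_U\Big(F_u\ \Big|\ F_u+\sum_{u'\in Z\setminus\{u\}}F_{u'}\Big).
\]
This number does not depend on whether $u\in Z$, and $u\in Z$ holds with probability $1/2$. Therefore
\[
\ex\sum_{u\notin Z}\lambda_u=\ex\sum_{u\in Z}\lambda_u=\ex\,\tau_U(\Gamma\mid\Gamma)\le q .
\]
Suppose that rung $j$ of a target $u$ is charged in step $t$. At that moment $\Gamma+F_u\le Y_u+E_u$, by~\eqref{eq:tail}. Proposition~\ref{prop:lev} then gives
\[
\tau_U(F_{u,j}\mid\Gamma+F_u)\ \ge\ \tau_{U_t}(F_{u,j}\mid Y_u+E_u)\ \ge\ \frac1{6C}.
\]
The left side, summed over all $j$, is $\lambda_u$. So row $u$ has at most $6C\lambda_u$ charged rungs.
\end{proof}

Next we show that the answers say little about the unread digits. We compare three laws on the tuple $(Z,B,c,y)$, where $y=(y_1,\dots,y_q)$. This tuple determines the queries, the list and the run of Algorithm~\ref{alg:open}.
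\begin{itemize}
\item $\PP$ is the true law, as in Theorem~\ref{thm:ladder}, with $Z$ drawn independently.
\item $\GG$ is the law in which $g$ is not conditioned on tameness, and $B$ is uniform on $[-n^2,n^2]^{2N-1}$ and independent of $(Z,c,g,h)$. Given $(Z,B,c)$, the vector $(w,\theta)$ is then a centered Gaussian with covariance form $F$.
\item $\QQ$ draws $(Z,B,c)$ as $\GG$ does, but it makes up the answers using only the digits that have been read.
\end{itemize}
To specify $\QQ$, consider the following form at Line~\ref{line:answer} of step $t$:
\[
H_t=\Gamma+\sum_{u\notin Z}\Big(\sum_{j<j_u}F_{u,j}+E_u\Big).
\]
Put $H_{q+1}=F$, which corresponds to opening all remaining rungs in an extra step. Lemma~\ref{lem:env}(a) gives
\begin{equation}\label{eq:mono}
H_1\ge H_2\ge\dots\ge H_{q+1}=F .
\end{equation}
By~\eqref{eq:light} and $Y_u\le F$, we also have $H_t\le(m+1)F$ on $U_t$. Hence $H_t,H_{t+1},\dots,H_{q+1}$ all have the same zeros in $U_t$.

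Call step $t$ {\em idle} if $H_t(\varphi_t-\sum_i\mu_i\varphi_i)=0$ for some reals $\mu_i$, where $i$ runs over the earlier non-idle steps. In an idle step, $\QQ$ answers $y_t=\sum_i\mu_iy_i$. In any other step, $\QQ$ draws $y_t$ from the conditional law that the answer would have, given the earlier non-idle answers, if $(w,\theta)$ were a centered Gaussian with covariance form $H_t$.

\begin{lemma}\label{lem:ratio}
For every event $\calE$, we have $\GG[\calE]\le2^M\,\QQ[\calE]$.
\end{lemma}
\begin{proof}
Fix $(Z,B,c)$. Since $H_t$ and $F$ have the same zeros in $U_t$, an idle step has the same forced answer under both laws. So it suffices to compare the densities of the non-idle answers.

For a form $X$, let $X^{(t)}$ be its Gram matrix on the non-idle queries among the first $t$, and let $y^{(t)}$ be the vector of their answers. This matrix is positive definite for each $X\in\{H_t,\dots,H_{q+1}\}$. For such $X$, put
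\[
\Psi_t(X)=\ln\det X^{(t)}+(y^{(t)})^{\top}(X^{(t)})^{-1}y^{(t)},
\]
and let $\Psi_t(X)=0$ if there are no such queries. For a non-idle step $t$ and covariance form $X$, the conditional density of $y_t$ is
\[
(2\pi)^{-1/2}\exp\big(-\tfrac12(\Psi_t(X)-\Psi_{t-1}(X))\big).
\]
The law $\GG$ uses $X=F$ in every step, and $\QQ$ uses $X=H_t$ in step $t$. Therefore
\[
2\ln\frac{d\GG}{d\QQ}=\sum_{t=1}^q\big(\Psi_t(H_t)-\Psi_{t-1}(H_t)\big)-\Psi_q(F)=\sum_{t=1}^q\big(\Psi_t(H_t)-\Psi_t(H_{t+1})\big).
\]
By~\eqref{eq:mono}, the quadratic term of $\Psi_t(H_t)$ is at most that of $\Psi_t(H_{t+1})$. For the determinants we use $\ln\det(I+X)\le\tr X$ for positive semidefinite $X$. This yields
\[
\Psi_t(H_t)-\Psi_t(H_{t+1})\le\tau_{U_t}(H_t-H_{t+1}\mid H_{t+1}).
\]

Let $J_t$ be the set of targets that open at least one rung in step $t+1$, and take $E_u$ and $Y_u$ as they are at the end of step $t$. Then $H_t-H_{t+1}\le\sum_{u\in J_t}E_u$, and $H_{t+1}\ge Y_u$ for every target $u$. By~\eqref{eq:light},
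\[
\tau_{U_t}(H_t-H_{t+1}\mid H_{t+1})\le\sum_{u\in J_t}\tau_{U_t}(E_u\mid Y_u)\le|J_t| .
\]
Every rung is opened at most once, so $\sum_t|J_t|\le M$. Hence $d\GG/d\QQ\le e^{M/2}\le2^M$.
\end{proof}

The factors that we lose in these comparisons are exponential in $M$, but their bases do not depend on $K$. Under $\QQ$, on the other hand, every lucky guess of a digit costs a factor of about $K$.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Let $c_0=1/(2400C)$, and note that $mL\ge M/2$. Let $\calE$ be the event that
\begin{enumerate}
\item[(i)] some vector in the list agrees with $c$ in at least $m/5$ targets, and
\item[(ii)] at most $mL/20$ rungs are charged.
\end{enumerate}

Under $\PP$, the set $Z$ is independent of $c$ and of the run of the query algorithm. If some vector in the list agrees with $c$ in $m/2$ rows, then a Chernoff bound shows that (i) holds with conditional probability $1-o(1)$. By Lemma~\ref{lem:charge}, the expected number of charged rungs is at most $M/400\le mL/200$, so (ii) fails with probability at most $1/10$. The algorithm therefore succeeds with probability at most $\PP[\calE]+1/10+o(1)$. It remains to show that $\PP[\calE]=o(1)$.

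For every $c$, all rungs are tame with probability at least $8^{-M}$. Inside the box $[-n^2,n^2]^{2N-1}$, the conditional density of $B$ is at most $n^{14N}(2n^2)^{2N}\le n^{20N}\le2^M$ times the uniform density. Together with Lemma~\ref{lem:ratio}, this gives
\begin{equation}\label{eq:change}
\PP[\calE]\le o(1)+16^M\,\GG[\calE]\le o(1)+32^M\,\QQ[\calE].
\end{equation}

Under $\QQ$, the answers depend on $c$ only through the positions of the masks and the digits read so far. So at every moment, the unread digits of the targets are independent and uniform given the history. We consider two cases.
\begin{itemize}
\item {\em At least $mL/10$ digits are read in Line~\ref{line:read}.} By (ii), at least $mL/20$ of the first $\lceil mL/10\rceil$ digits read lead to a child that is not costly. Each one does so with conditional probability at most $2/K$. A union bound over which readings these are shows that this case contributes at most $2^M(2/K)^{mL/20}\le2^{-8M}$ to $\QQ[\calE]$.

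\item {\em Fewer than $mL/10$ digits are read.} Condition on the whole history, which fixes the list. Any set of at least $m/5$ targets has at least $mL/10$ unread digits, and (i) requires a listed vector to match all of them. A union bound over the list and the set of targets shows that this case contributes at most $4^M\,2^m\,K^{-mL/10}\le2^{-8M}$.
\end{itemize}
Thus $\QQ[\calE]\le2^{1-8M}$, and~\eqref{eq:change} gives $\PP[\calE]=o(1)$.
\end{proof}

\section{Lower Bounds for Reachability and Minimum $s$--$t$ Cut}

We now place the ladder inside a graph, and we show that solving either problem on this graph yields a list of the kind that Theorem~\ref{thm:ladder} forbids.

\subsection{The Hard Graphs}

Draw $(c,w,\theta)$ from the ladder distribution, and draw $f_1,\dots,f_{2N-1}$ independently and uniformly from $[n^{-7},2n^{-7}]$. The vertices of the directed graph $\YES$ are the $m$ rows and the $2N$ anchors. We let $s$ be anchor $1$ and $t$ be anchor $2N$. The edges are as follows, and parallel edges are merged.
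\begin{itemize}
\item For each row $u$ and anchor $p$, there is an edge of weight $w(u,p)$. It goes from $u$ to $p$ if $\leaf(p)<c_u$, and from $p$ to $u$ otherwise.
\item For each anchor $i<2N$, there is an edge $i\to i+1$ of weight $f_i$ and an edge $i+1\to i$ of weight $1-f_i$.
\item For each row $u$, there is an edge $u\to s$ of weight $1$.
\end{itemize}
For $k\in[N]$, the graph $\NO_k$ is defined in the same way, except that $f_{2k-1}$ is replaced by $0$.

Call a draw {\em valid} if~\eqref{eq:range} holds, which happens with probability $1-o(1)$. For a valid draw, each of these graphs $D$ has $|\net(v)|\le5n$ for all $v$, and all nonzero weights of $D$ and $G(D)$ lie in $[n^{-7},20n]$.

\begin{lemma}\label{lem:graph}
For a valid draw, $\YES$ is strongly connected, while $t$ is not reachable from $s$ in $\NO_k$. The minimum $s$--$t$ cut value exceeds $10n(n-1)$ in $G(\YES)$, and equals $10n(n-1)$ in $G(\NO_k)$.
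\end{lemma}
\begin{proof}
In $\YES$, the anchors form a path in both directions. Each row has an edge to $s$ and an edge from anchor $2c_u$.

In $\NO_k$, let $S$ consist of the anchors $1,\dots,2k-1$ and the rows with $c_u\le k$. Then $s\in S$ and $t\notin S$. A row in $S$ points only to $s$ and to anchors $p$ with $\leaf(p)<c_u\le k$. An anchor $p\in S$ points only to rows with $c_u\le\leaf(p)\le k$ and to its neighbors on the path, and the edge $2k-1\to2k$ is absent. So no edge leaves $S$. The second statement now follows from Proposition~\ref{prop:cut}.
\end{proof}

Define the vector $z=(w,\theta,B)$, where
\[
B_i=2f_i-\sum_u\sum_{p\le i}\sigma_{u,p}\,w(u,p)\qquad(1\le i<2N).
\]
We claim that $z$ contains everything that the queries can see. The weights $\sym$ are entries of $w$, up to known additive constants. We have $\net(u)=\theta_u+1$ for each row $u$, and $\sum_{p\le i}\net(p)=B_i-1-m$ for each $i<2N$. The remaining value $\net(t)$ is determined because $\net$ sums to zero. By Proposition~\ref{prop:cut} and the definition of $G(D)$, {\em a $\CUT$ query to $D$, or a $\LINEAR$ query to $G(D)$, can be answered with one linear query to $z$.} The simulation is the same for all of our graphs.

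In $\YES$, the vector $B$ is admissible. Given $(c,g,h)$, its entries are independent and have densities at most $n^7$. For a valid draw, $|B_i|\le1+6mN\le n^2$.

\subsection{Recovering Positions from the Queries}

Write a linear query to $z$ as $\varphi=(a,\alpha,\beta)$. Its answer is
\[
\sum_{u,p}r_{u,p}(\varphi)\,w(u,p)+2\sum_i\beta_if_i,\qquad\text{where}\quad r_{u,p}(\varphi)=a_{u,p}+\sigma_{u,p}\Big(\alpha_u-\sum_{i\ge p}\beta_i\Big).
\]
To notice a change in $f_{2k-1}$, an algorithm needs a combination of its queries in which the first sum almost vanishes.

\begin{definition}
Given $c$, a subspace $U$ of queries {\em exposes} the leaf $k$ if it contains some $\varphi$ with $\beta_{2k-1}=1$ and $\|r(\varphi)\|_\infty\le n^{-4}$.
\end{definition}

\begin{lemma}\label{lem:exposed}
Suppose that a deterministic algorithm makes linear queries to $z$ and satisfies
\begin{equation}\label{eq:adv}
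\Pr[\text{it accepts }\YES]-\frac1N\sum_{k=1}^N\Pr[\text{it accepts }\NO_k]\ge0.97 .
\end{equation}
Then, with probability at least $0.84$, the span of its queries on $\YES$ exposes at least $3N/4$ leaves.
\end{lemma}
\begin{proof}
Fix $k$, and condition on $c$, $g$ and $f$. In $\YES$ we have $z=z_0+Ah$ for a fixed vector $z_0$ and a fixed matrix $A$. In $\NO_k$, the vector $z$ is shifted by a vector $e$ whose only nonzero entry is $-2f_{2k-1}$, in the coordinate $B_{2k-1}$. By~\eqref{eq:w},
\[
\|A^\top\varphi\|_2\ge\zeta\rho^L\|r(\varphi)\|_2\ge n^{-2}\|r(\varphi)\|_\infty,\qquad\qquad|\langle\varphi,e\rangle|\le4n^{-7}|\beta_{2k-1}| .
\]
Apply Lemma~\ref{lem:shift} with $\kappa=1/50$. In a sensitive run, the span contains some $\varphi$ with $\|r(\varphi)\|_\infty<200n^{-5}|\beta_{2k-1}|$. Rescaling $\varphi$ shows that $k$ is exposed.

Averaging over $c,g,f$ and $k$, the expected fraction of exposed leaves is at least $0.97-0.01=0.96$. By Markov's inequality, more than a quarter of the leaves are unexposed with probability at most $0.16$.
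\end{proof}

The algorithm need not know which combination of its queries exposes a leaf. The next lemma shows that this does not matter, because a subspace of small dimension can serve only a few choices of $c$.

\begin{lemma}\label{lem:list}
For every subspace $U$ of dimension at most $q\le M$, there is a list $\calL(U)\subseteq[N]^m$ of size at most $4^M$ with the following property. For every $c$, if $\calK$ is the set of leaves that $U$ exposes, then some vector in $\calL(U)$ agrees with $c$ in all rows $u$ with $c_u\in\calK$.
\end{lemma}
\begin{proof}
Define the linear functions $D_{u,k}(\varphi)=a_{u,2k-1}-a_{u,2k}$, which do not depend on $c$. The anchors $2k-1$ and $2k$ have the same sign $\sigma(k,c_u)$. Subtracting $r_{u,2k-1}$ from $r_{u,2k}$ therefore gives
\begin{equation}\label{eq:D}
\big|D_{u,k}(\varphi)-\sigma(k,c_u)\,\beta_{2k-1}\big|\le2\|r(\varphi)\|_\infty\qquad\text{for all } u,k.
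\end{equation}
Restrict the functions $D_{u,k}$ to $U$. Among them, choose a basis of their span whose determinant is largest in absolute value, breaking ties lexicographically. Let $I$ be its index set, so $|I|\le q$. By Cramer's rule, on $U$ we have
\[
D_{u,k}=\sum_{(u',k')\in I}\mu^{u,k}_{u',k'}\,D_{u',k'},\qquad\text{with all } |\mu^{u,k}_{u',k'}|\le1 .
\]
The set $I$ and these coefficients depend only on $U$.

Now fix $c$. For each $k\in\calK$, let $\varphi_k\in U$ expose $k$. Let $\varphi=\sum_{k\in\calK}\xi_k\varphi_k$, where the $\xi_k$ are independent and uniform in $[0,1]$. For each $k\in[N]$, let $\Delta_k$ be the coordinate $\beta_{2k-1}$ of $\varphi$. For $k\in\calK$, the number $\Delta_k$ is $\xi_k$ plus a term independent of $\xi_k$. So $|\Delta_k|<1/(4N)$ with probability at most $1/(2N)$. By a union bound, we can fix the $\xi_k$ so that
\[
|\Delta_k|\ge\frac1{4N}\quad\text{for all } k\in\calK,\qquad\qquad\|r(\varphi)\|_\infty\le Nn^{-4}.
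\]

Given the signs $\sigma(k',c_{u'})$ for $(u',k')\in I$, define linear functions on $\R^N$ by
\[
\ell_{u,k}(x)=\sum_{(u',k')\in I}\mu^{u,k}_{u',k'}\,\sigma(k',c_{u'})\,x_{k'} .
\]
Applying~\eqref{eq:D} to the members of $I$ and to $(u,k)$, and using $q\le n^2$ and $N^2\le n$, we get
\[
\big|\ell_{u,k}(\Delta)-\sigma(k,c_u)\Delta_k\big|\le2(q+1)Nn^{-4}<\frac1{4N}.
\]
So for $k\in\calK$, the value $\sigma(k,c_u)$ is the product of the signs of $\ell_{u,k}(\Delta)$ and $\Delta_k$. For each row $u$, guess the smallest $k\in\calK$ with $\sigma(k,c_u)=-1$, or guess $1$ if there is none. This guess equals $c_u$ whenever $c_u\in\calK$.

The vector of guesses is determined by $U$ and three further pieces of data: the set $\calK$, the signs indexed by $I$, and the sign pattern at $\Delta$ of the $(m+1)N$ linear functions $\ell_{u,k}(x)$ and $x_k$. Let $\calL(U)$ contain the vector produced by each possible choice of these data. Its size is at most
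\[
2^N\cdot2^q\cdot\big(2(m+1)N+1\big)^N\le2^q\,n^{2N}\le4^M .\qedhere
\]
\end{proof}

We can now finish the proofs of both main theorems.

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Suppose that one of the problems in these theorems can be solved with $q_0$ queries. If the algorithm returns a cut, one more query gives its value. By Lemma~\ref{lem:graph}, the algorithm then distinguishes $\YES$ from every $\NO_k$ for each valid draw. Repeat it a constant number of times and take the majority. This gives an algorithm that makes $q=O(q_0+1)$ linear queries to $z$, and that errs with probability at most $1/100$ on each valid draw. On other draws, we stop it after $q$ queries.

The left side of~\eqref{eq:adv} is at least $0.98-o(1)$ on average over the algorithm's random choices. Fix these choices so that~\eqref{eq:adv} holds.

Assume for a contradiction that $q\le c_0M$. Consider the following algorithm in the setting of Theorem~\ref{thm:ladder}, where the advice $B$ comes from $\YES$. It reads $B$ and simulates the algorithm above, making one query to $(w,\theta)$ for each query to $z$. It then outputs $\calL(U)$, where $U$ is the span of the simulated queries.

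By Lemma~\ref{lem:exposed}, the subspace $U$ exposes at least $3N/4$ leaves with probability at least $0.84$. Since $m/N\ge\sqrt n/2$, a Chernoff bound shows that with probability $1-o(1)$, every leaf is the position of at least $2m/(3N)$ rows. When both events hold, Lemma~\ref{lem:list} shows that some vector in $\calL(U)$ agrees with $c$ in at least $m/2$ rows. This has probability at least $0.84-o(1)$, contradicting Theorem~\ref{thm:ladder}.

Hence $q>c_0M$, and so $q_0=\Omega(n\log n)$.
\end{proof}

\noindent
{\bf Remark.} \emph{The bound is tight for these graphs. The sum $\sum_p\sigma(\leaf(p),k)\,w(u,p)$ is strictly increasing in $k$, and it equals $\theta_u$ exactly at $k=c_u$. By Proposition~\ref{prop:cut}, this sum and $\theta_u$ can be evaluated with $O(1)$ $\CUT$ queries. So binary search finds all positions with $O(n\log n)$ queries, and $N$ more queries test the sets $S$ from the proof of Lemma~\ref{lem:graph}.}

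\section{Conclusion}

We have shown that in weighted graphs, minimum $s$--$t$ cut and directed reachability cannot be solved with $O(n)$ $\CUT$ queries, and that both need $\Omega(n\log n)$. Liao and Chakrabarty~\cite{LC23} use a geometric ladder so that an algorithm need not know the degrees. Here a similar ladder spares the adversary from knowing the queries, and opening each rung when it is first reached shows that batching saves only a constant factor.

Our argument relies on continuous noise, and we do not know whether the bounds hold for unweighted graphs or for polynomially bounded integer weights. It also says nothing about undirected global minimum cut, because a single row of $G(D)$ forms a much lighter cut than any $s$--$t$ cut. Whether that problem needs a superlinear number of queries remains open. Finally, it would be interesting to know whether $n\log n$ is the true complexity of minimum $s$--$t$ cut.

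\appendix

\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Modify the algorithm so that it halts and rejects just before any query that would make the run sensitive. Replacing a query by a nonzero multiple of itself plus a combination of earlier queries does not change the information received. So we may orthogonalize the queries with respect to $\langle A^\top\varphi,A^\top\varphi'\rangle$.

A resulting query with $A^\top\varphi=0$ also has $\langle\varphi,e\rangle=0$, since the run is not sensitive. Its answer is $\langle\varphi,z_0\rangle$ on both inputs, and we discard it. We may assume that the remaining queries $\varphi_i$ have orthonormal images $A^\top\varphi_i$. Given the past, the $i$th answer minus $\langle\varphi_i,z_0\rangle$ is Gaussian with variance $1$. Its mean is $0$ on the first input and $\mu_i=\langle\varphi_i,e\rangle$ on the second.

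The query $\varphi=\sum_i\mu_i\varphi_i$ has $\langle\varphi,e\rangle=\sum_i\mu_i^2$ and $\|A^\top\varphi\|_2^2=\sum_i\mu_i^2$. Since the run is not sensitive, $\sum_i\mu_i^2\le\kappa^2$ on every path. By the chain rule, the relative entropy between the two laws of the transcript is at most $\kappa^2/2$. By Pinsker's inequality, their total variation distance is at most $\kappa/2$.

On the first input, the modification lowers the acceptance probability by at most the probability of a sensitive run. On the second input, it does not raise the acceptance probability. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Fix a row $u$ and drop it from the notation. Fix a node $v$ of depth $j$, and let $T(v)$ be its subtree, including $v$. For $x\in T(v)$, put
\[
\omega_x=\delta^{\,d(x)-j},\qquad n_x=|P(x)|,\qquad a(x)=\sum_{p\in P(x)}a_p .
\]
Define
\[
\widehat E_v(\varphi)=\rho^{2j}\Big(n_v^2\alpha^2+\sum_{x\in T(v)}\omega_x^2\,a(x)^2+\zeta^2\sum_{p\in P(v)}a_p^2\Big).
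\]
Since $\rho/\delta=1/2$, a term-by-term comparison gives $\widehat E_b\le\widehat E_v/4$ for every child $b$ of $v$. There are $K^i$ nodes at distance $i$ below $v$, and each has $n_x=n_vK^{-i}$. Therefore
\begin{equation}\label{eq:geo}
\sum_{x\in T(v)}\omega_x^2n_x^2+\zeta^2n_v\le3n_v^2 .
\end{equation}

Suppose that the path of the row continues from $v$ to its child $b$, and let $R=P(v)\setminus P(b)$. The signs $\sigma_p$ for $p\in R$ are determined by $b$. Put $\tilde a_p=a_p+\alpha\sigma_p$ and $\tilde a(x)=\sum_{p\in P(x)}\tilde a_p$. By~\eqref{eq:w},
\begin{equation}\label{eq:F}
F^{\,b}(\varphi)=\rho^{2j}\Big(\Big(\sum_{p\in R}\tilde a_p\Big)^2+\sum_{x\in T(v)\setminus(T(b)\cup\{v\})}\omega_x^2\,\tilde a(x)^2+\zeta^2\sum_{p\in R}\tilde a_p^2\Big).
\end{equation}
For every node $x$ and anchor $p$ appearing here, we have $\tilde a(x)=a(x)\pm\alpha n_x$ and $\tilde a_p=a_p\pm\alpha$. If $v$ is a leaf, then the form of the last rung is given by~\eqref{eq:F} with $R=P(v)$ and with no middle term.

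{\em Upper bound.} The first term inside the parentheses in~\eqref{eq:F} is at most
\[
3\big(a(v)^2+a(b)^2+n_v^2\alpha^2\big)\le3\delta^{-2}\rho^{-2j}\widehat E_v .
\]
By $(x+y)^2\le2x^2+2y^2$ and~\eqref{eq:geo}, the other two terms together are at most $6\rho^{-2j}\widehat E_v$. So $F^{\,b}\le A_1\widehat E_v$, where $A_1=3\delta^{-2}+6$. The same bound holds for the last rung. Define $E_{u,v}=2A_1\widehat E_v$. Then $F^{\,b}+E_{u,b}\le(\frac12+\frac14)E_{u,v}$ and $F_{u,L}\le\frac12E_{u,c_u}$, which proves (a).

{\em Lower bound.} Order the three children so that $b$ is leftmost and $b''$ is rightmost, and put $F^*=F^{\,b}+F^{\,b''}$. The anchors of the middle child $b'$ have sign $-1$ if the path goes to $b$, and sign $+1$ if it goes to $b''$. The terms with $x=b'$ in~\eqref{eq:F} therefore give
\[
F^*\ge\rho^{2j}\delta^2\big((a(b')-\alpha n_{b'})^2+(a(b')+\alpha n_{b'})^2\big)\ge2\delta^2K^{-2}\cdot\rho^{2j}n_v^2\alpha^2 .
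\]
Every node of $T(v)$ other than $v$, and every anchor of $P(v)$, appears in~\eqref{eq:F} for at least one of $b$ and $b''$. Using~\eqref{eq:geo} again,
\[
\rho^{2j}\Big(\sum_{x\in T(v)\setminus\{v\}}\omega_x^2\,a(x)^2+\zeta^2\sum_{p\in P(v)}a_p^2\Big)\le2F^*+6\rho^{2j}n_v^2\alpha^2 .
\]
Finally, $a(v)^2\le K\delta^{-2}\sum_x\omega_x^2a(x)^2$, where $x$ runs over the children of $v$. These three inequalities bound every term of $\widehat E_v$ by a multiple of $F^*$ that depends only on $K$. This proves (b).
\end{proof}

\end{document}
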